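\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Br}{\operatorname{Br}}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Convergence of the Taylor tower for link maps]{Multiple disjunction and convergence of the Taylor tower for link maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the manifold calculus tower for the space of link maps converges, in every ambient manifold, when all components have codimension at least three, and that it can diverge in codimension two. This answers a question of Munson. The main step is the analog for link maps of the multiple disjunction theorem of Goodwillie and Klein. As applications we describe the space of two-component link maps by configuration spaces in the $2$-metastable range, and give a range in which Munson's generalized Milnor invariants are complete.
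\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:Intro}

Let $\Link(P_1,\ldots,P_k;N)$ be the space of \emph{link maps}, that is, maps $\coprod_iP_i\to N$ under which different $P_i$ have disjoint images. Our main result recovers this space from its multivariable Taylor tower.

\begin{thm}\label{T:main}
Let $N$ be a smooth $n$-manifold and let $P_1,\ldots,P_k$, $k\geq2$, be smooth closed manifolds of dimensions $p_i\leq n-3$. Put $w_i=n-p_i-2$. For every multi-index $\vec\jmath\geq(1,\ldots,1)$, the map
$$\Link(P_1,\ldots,P_k;N)\longrightarrow T_{\vec\jmath}\Link(P_1,\ldots,P_k;N)$$
is $\bigl(3-n+\min_{i\neq l}\{(j_i+1)w_i+2w_l\}\bigr)$-connected. In particular
$$\Link(P_1,\ldots,P_k;N)\longrightarrow\holim_{\vec\jmath}T_{\vec\jmath}\Link(P_1,\ldots,P_k;N)$$
is a weak equivalence. This last conclusion is false for $\Link(S^0,S^{n-2};\R^n)$ for every $n\geq3$.
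\end{thm}

The stages $T_{\vec\jmath}$ were defined by Munson and Voli\'c \cite{MV:Multi}, following Weiss \cite{W}; see Section~\ref{S:Calculus}. They are homotopy limits of spaces of link maps of finite sets, which are complements of diagonals in powers of $N$. So in codimension at least three, the existence of link maps, their classification up to link homotopy, and the higher homotopy groups of the space they form all become problems in the homotopy theory of partial configuration spaces. Nothing is assumed about the connectivity of the manifolds, and the components need not be embeddable.

Munson \cite{M:Derivatives} found his generalization of the invariants of Milnor and Koschorke \cite{Kosch} in a layer of this tower, and asked for conditions under which the tower converges. Estimates for its lowest stages had been conjectured in \cite{M:LinkNumber}. Goodwillie and Munson \cite{GM} described the space of two-component link maps by a $(2(n-p_1-p_2)-3)$-connected map, which gives information when $p_1+p_2<n$.

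The geometric content of Theorem~\ref{T:main} is an excision estimate. A \emph{colored space} is a space $K$ with a locally constant function to $\{1,\ldots,k\}$. We write $\Link(K)$ for the space of maps $K\to N$ that never send points of different colors to the same point.

\begin{thm}\label{T:disjunction}
Let $K_\emptyset$ be a finite colored CW complex of dimension at most $n-3$, and let $m\geq1$. For $0\leq i\leq m$, let $K_i$ be a finite colored complex obtained from $K_\emptyset$ by attaching cells of dimension at most $q_i\leq n-3$. For $S\subset\{0,\ldots,m\}$ let $K_S$ be the union along $K_\emptyset$ of the $K_i$ with $i\in S$. Then the cube $S\mapsto\Link(K_S)$ is $\kappa$-cartesian, where
\begin{equation}\label{E:kappa}
\kappa=3-n+\sum_{i=0}^m(n-q_i-2).
\end{equation}
\end{thm}

Goodwillie and Klein \cite{GK} proved the same estimate for smooth embeddings, using homotopy theory, surgery, and concordance theory. They begin by using isotopy extension to hold the common part of the domain fixed. This is not possible for link maps. Restriction is not a fibration, and the complement of a component changes its homotopy type when the component passes through itself. The multi-relative intersection theory of Klein and Williams \cite{KW} also works in the complement of fixed submanifolds.

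Our proof is a direct general position argument, in three steps.
\begin{enumerate}
\item A point of the homotopy limit of the punctured cube is a family of maps depending on $m$ time coordinates. We reparametrize these coordinates one at a time, by amounts that vary over the domain.
\item Two points whose tracks cross must be reparametrized by the same amount. In codimension three, this generates an equivalence relation with Hausdorff quotient, so suitable cutoff functions exist.
\item The process can fail only if the original family contains a certain finite pattern of coincidences, which we call a \emph{cluster}. The times in a cluster form a tree, and counting its branches shows that clusters are generically absent in the range \eqref{E:kappa}.
\end{enumerate}
The first step is modeled on geometric proofs of the Blakers--Massey theorem, such as \cite[Lemma 2.7]{CalcII}, whose kinship with higher linking numbers is noted in \cite{M:Derivatives}. The second uses the dimension-lowering idea behind engulfing and Zeeman's sunny collapsing \cite{Zeeman}. Sunny collapsing was applied to multiple disjunction of concordances by Goodwillie \cite{G:Thesis}, and to link concordance by Melikhov \cite{Mel}. The clusters are what allow the two ideas to be combined without loss in the estimate. We do not use the theorem of Goodwillie and Klein.

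Here are two applications, both under the hypotheses of Theorem~\ref{T:main}.

\begin{cor}\label{C:two}
The square
$$\begin{CD}
\Link(P_1,P_2;N)@>>>\Map(P_1\times P_2,N\times N-\Delta)\\
@VVV @VVV\\
\Map(P_1,N)\times\Map(P_2,N)@>>>\Map(P_1\times P_2,N\times N)
\end{CD}$$
is $(3n-2p_1-2p_2-4)$-cartesian. In particular, the Gauss map $\Link(P_1,P_2;\R^n)\to\Map(P_1\times P_2,S^{n-1})$ is $(3n-2p_1-2p_2-4)$-connected.
\end{cor}

This classifies link maps up to link homotopy when $2p_1+2p_2\leq3n-5$. For two spheres in a sphere, the classification in that range is due to Habegger and Kaiser \cite{HK}; see also Skopenkov \cite{Sk}.

Now fix any link map as basepoint. For $S\subset\underline k=\{1,\ldots,k\}$ put $P_S=\coprod_{i\in S}P_i$. Let $\Br(P_1,\ldots,P_k;N)$ be the total homotopy fiber of the cube $S\mapsto\Link(P_S)$. A point of this space is a link map with coherent link homotopies from its proper sublinks to those of the basepoint.

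\begin{cor}\label{C:brunnian}
The map from $\Br(P_1,\ldots,P_k;N)$ to the multilinear layer $L_{\vec1}\Link(P_1,\ldots,P_k;N)$ is $(1-\max_ip_i+\sum_iw_i)$-connected.
\end{cor}

Take $N=\R^n$ with the trivial link as basepoint. The generalized Milnor invariant of \cite[Corollary 1.2]{M:Derivatives} is a $(\sum_iw_i)$-connected map from this layer to a product of $(k-2)!$ bordism spaces. If some $p_i$ is positive, it therefore computes the homotopy groups of $\Br$ itself in the range of Corollary~\ref{C:brunnian}. A surjectivity result for a closely related invariant is \cite[Theorem H]{KW}.

Section~\ref{S:Back} states what we need about cubes and manifold calculus. Section~\ref{S:Disjunction} proves Theorem~\ref{T:disjunction}. In Section~\ref{S:Convergence} we deduce the estimate in Theorem~\ref{T:main} and the two corollaries, and extend convergence to homotopy string links. Section~\ref{S:Two} proves a finiteness result and uses it to obtain the divergent example.

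The example shows that the codimension hypothesis cannot be weakened in general. It does not decide every case of codimension two, and in particular we leave open convergence for circles in $\R^3$.

\subsection{Conventions}
A map is $c$-connected if all its homotopy fibers are $(c-1)$-connected, where $(-1)$-connected means nonempty. Equivalence means weak equivalence, and $I=[0,1]$. Except in Remark~\ref{R:boundary}, $N$ has no boundary. We use continuous maps with the compact-open topology. Being a link map is an open condition on maps of a compact domain, so smooth link maps give an equivalent space and an equivalent tower.

\section{Background}\label{S:Back}

We collect the results to be quoted, and set up link maps as a functor to which they apply.

\subsection{Cubical diagrams}\label{S:Cubes}
A \emph{cube} is a contravariant functor $\mathcal X$ from the subsets of a finite set $J$ to spaces. It is \emph{$c$-cartesian} if $\mathcal X(J)\to\holim_{S\subsetneq J}\mathcal X(S)$ is $c$-connected, and \emph{cartesian} if this map is an equivalence. The homotopy fibers of this map are the \emph{total homotopy fibers}. The term $c$-cocartesian is defined dually.

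We use two facts from \cite[Section 1]{CalcII}. If all faces parallel to a given set of directions are cartesian, so is the cube; in particular a cube that is constant in one direction is cartesian. If maps of cubes $\mathcal X\to\mathcal X'\to\mathcal X''$ are $c$-cartesian as cubes of one more dimension, so is their composite. We also need one case of the generalized Blakers--Massey theorem.

\begin{thm}[{\cite[Theorem 2.5]{CalcII}}]\label{T:BM}
Suppose that every $r$-dimensional face of an $s$-cube is $c_r$-cocartesian, with $c_1\leq\cdots\leq c_s$. Then the cube is $c$-cartesian, where $c$ is the minimum of $1-s+\sum_\alpha c_{r_\alpha}$ over all partitions $s=\sum_\alpha r_\alpha$.
\end{thm}

\subsection{Manifold calculus}\label{S:Calculus}
Let $P=\coprod_iP_i$, colored by $i$, and let $p=\max_ip_i$. As in \cite{MV:Multi}, the components of $P$ may have different dimensions. A contravariant functor $G$ from open subsets of $P$ to spaces is \emph{good} if it takes isotopy equivalences to equivalences and increasing unions to homotopy limits.

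An open set has \emph{type} $\vec a=(a_1,\ldots,a_k)$ if it is a disjoint union of $|\vec a|=\sum_ia_i$ open balls, $a_i$ of them in $P_i$. The values of $G$ on the unions of these balls form a \emph{cube of $G$ of type $\vec a$}. One defines $T_sG(U)$ and $T_{\vec\jmath}G(U)$ as the homotopy limits of $G$ over the subsets of $U$ whose type satisfies $|\vec a|\leq s$ and $\vec a\leq\vec\jmath$, respectively. The maps $T_{ks}\to T_{(s,\ldots,s)}\to T_s$ show that the two towers have the same homotopy limit. Given a basepoint, $L_{\vec1}G$ is the homotopy fiber of $T_{\vec1}G\to\holim_{\vec\jmath<\vec1}T_{\vec\jmath}G$.

A good functor is \emph{polynomial of degree $\leq s$} if removing $s+1$ disjoint closed subsets from an open set always gives a cartesian cube. In that case $G\simeq T_sG$ \cite{W}. The good functor $T_{\vec\jmath}G$ is polynomial of degree $\leq j_i$ in the $i$th variable, and agrees with $G$ on sets of type at most $\vec\jmath$ \cite[Section 4]{MV:Multi}. It is then polynomial of degree $\leq|\vec\jmath|$. Indeed, by composing cubes we may assume each of the $|\vec\jmath|+1$ closed sets has a single color, and then some color $i$ occurs $j_i+1$ times.

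Call $G$ \emph{analytic} if the following holds. Let $V\subset P$ be a compact codimension zero submanifold, and let $Q_0,\ldots,Q_m\subset P$, $m\geq1$, be disjoint, with $Q_i$ built on $V$ from handles of index at most $q_i$. Then the cube $S\mapsto G(\operatorname{int}(V\cup\bigcup_{i\in S}Q_i))$ is $\kappa$-cartesian, with $\kappa$ as in \eqref{E:kappa}. In \cite{GW} this is called $(n-2)$-analytic with excess $3-n$.

\begin{thm}[{\cite[Theorem 2.3]{GW}}]\label{T:GW}
If $p\leq n-3$ and $G$ is good and analytic, then $G(P)\to T_sG(P)$ is $(s(n-p-2)+1-p)$-connected for all $s\geq1$.
\end{thm}

\begin{thm}[{\cite[8.5 and 9.1]{W}}]\label{T:layers}
Let $G$ be good and $s\geq1$. Each homotopy fiber of $T_sG(P)\to T_{s-1}G(P)$ is equivalent to the space of sections, prescribed near the fat diagonal, of a fibration over the space of unordered configurations of $s$ points in $P$. The fiber over a configuration with $a_i$ points in $P_i$ is a total homotopy fiber of a cube of $G$ of type $\vec a$.
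\end{thm}

\subsection{Link maps as a good functor}
Precomposition with a color-preserving map takes link maps to link maps. So $\Link$ is a homotopy functor on colored spaces. To obtain the axiom on increasing unions, put
$$\LL(U)=\holim_{C\subset U\text{ compact}}\Link(C).$$
This is functorial for all color-preserving maps. It takes the projection $U\times I\to U$ to an equivalence, because the sets $C\times I$ are cofinal, so it too is a homotopy functor. A compact subset of an increasing union of open sets lies in one of them, so $\LL$ is good.

The map $\Link(U)\to\LL(U)$ is an equivalence for compact $U$, and hence whenever $U$ is homotopy equivalent to a compact colored space. This includes $P$, finite unions of balls, and interiors of compact submanifolds. Thus $\LL(P)\simeq\Link(P)$, and the two functors have the same Taylor tower.

\section{Multiple disjunction}\label{S:Disjunction}

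This section is devoted to the proof of Theorem~\ref{T:disjunction}.

\subsection{Families over a cube}\label{S:Families}
Attaching the cells of $K_i$ in two batches writes our cube as a composite of two cubes of the same kind. If some $K_i$ equals $K_\emptyset$, the cube is cartesian. So we may assume that each $K_i$ has exactly one new cell, of dimension $q_i$.

By homotopy invariance we may take $K_\emptyset$ to be a simplicial complex of the same dimension, and the attaching maps to be simplicial on subdivisions of $\partial\Delta^{q_i}$; see \cite[Theorem 2C.5]{Hatcher} and its proof. Replace each cell by a simplicial mapping cylinder together with the cone on the subdivided $\partial\Delta^{q_i}$. After one open $q_i$-simplex is removed from the cone, $K_i$ deformation retracts to $K_\emptyset$.

We are reduced to the following situation. There is a finite colored simplicial complex $K$ of dimension at most $n-3$, which we embed linearly in a Euclidean space. The sets $\sigma_0,\ldots,\sigma_m$ are the interiors of distinct maximal simplices, $\dim\sigma_i=q_i$, and
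$$K_S=K-\bigcup_{i\notin S}\sigma_i .$$
Let $X_S\subset\Map(K,N)$ consist of the maps whose restriction to $K_S$ is a link map.

\begin{lemma}\label{L:subspaces}
The cube $S\mapsto\Link(K_S)$ is $c$-cartesian if and only if $S\mapsto X_S$ is.
\end{lemma}

\begin{proof}
The space $X_S$ is the pullback of the fibration $\Map(K,N)\to\Map(K_S,N)$ to $\Link(K_S)$. Since $m\geq1$, the cube $S\mapsto\Map(K_S,N)$ is cartesian. Taking homotopy limits over proper subsets $S$, we find that $\holim X_S\to\holim\Link(K_S)$ is an equivalence. Both cubes have initial space $\Link(K)$.
\end{proof}

The homotopy limit of the $X_S$ over proper $S$ is the space of maps $\Delta^m\to X_\emptyset$ that take $\bigcap_{i\in S}\partial_i\Delta^m$ into $X_S$. Rescaling the rays from the corner $\mathbf 1=(1,\ldots,1)$ gives a homeomorphism $I^m\cong\Delta^m$. It takes $\{t_i=1\}$ to $\partial_i\Delta^m$ for $i\geq1$, and $\bigcup_i\{t_i=0\}$ to $\partial_0\Delta^m$. For $t\in I^m$, let $S(t)$ consist of the $i\geq1$ with $t_i=1$, together with $0$ if some coordinate of $t$ vanishes. The homotopy limit becomes
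$$\Y=\{F\colon I^m\times K\to N\mid F(t,-)\in X_{S(t)}\text{ for all }t\}.$$
Let $\Y'\subset\Y$ be defined by the stronger condition $F(t,-)\in X_{S(t)\cup\{0\}}$. Contracting $I^m$ linearly to $\mathbf 1$ deforms $\Y'$ onto its subspace $\Link(K)$ of constant families. We must therefore show that the pair $(\Y,\Y')$ is $\kappa$-connected.

Fix $B=I^d$ with $0\leq d\leq\kappa$, and put
$$M=B\times I^m\times K .$$
We write points of $M$ as $(b,t,x)$, call $t$ the \emph{time}, and put $t_{<i}=(t_1,\ldots,t_{i-1})$. A map of pairs $(B,\partial B)\to(\Y,\Y')$ is given by a map $F\colon M\to N$. Our task is to deform it, as a map of pairs, into $\Y'$.

\subsection{Coincidences and clusters}\label{S:Clusters}
Let $\beta_i\colon K\to I$ be the product of the barycentric coordinates belonging to the vertices of $\sigma_i$. It is continuous, smooth on each open simplex, and positive exactly on $\sigma_i$. Our definitions depend on continuous \emph{thresholds}
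$$r_i\colon I^{i-1}\to(0,\infty),\qquad 1\leq i\leq m,$$
which will be chosen small and generic in Lemma~\ref{L:noclusters}.

For $0\leq j\leq m$, let $M^j$ be the set of $(b,t,x)\in M$ such that, for every $i\geq1$ with $t_i<1$,
$$\beta_i(x)\leq r_i(t_{<i})\quad\text{if }i\leq j,\qquad\qquad\beta_i(x)=0\quad\text{if }i>j.$$
These sets are compact and $M^0\subset M^1\subset\cdots\subset M^m$. The set $M^0$ is defined by $x\in K_{S(t)\cup\{0\}}$ and does not depend on the thresholds.

\begin{defin}
A \emph{coincidence} of $F\colon M\to N$ is a pair of points $(b,t,x)$ and $(b,t',x')$, called its \emph{ends}, that have the same image under $F$ and for which $x$ and $x'$ have different colors. It is \emph{synchronous} if $t=t'$. The map $F$ is \emph{$j$-admissible} if every synchronous coincidence with both ends in $M^j$ satisfies
\begin{equation}\label{E:allowed}
b\notin\partial B,\qquad t_i>0\text{ for all }i,\qquad x\in\sigma_0\text{ or }x'\in\sigma_0.
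\end{equation}
\end{defin}

The $0$-admissible maps are exactly the maps of pairs $(B,\partial B)\to(\Y,\Y')$. Such a map lands in $\Y'$ exactly when it has no synchronous coincidence with both ends in $M^0$.

\begin{defin}\label{D:cluster}
A \emph{$j$-cluster of length $l\geq1$} for $F$ is a list of $l$ coincidences, with repetitions allowed. All their ends lie in $M^j$ and have the same coordinates $b,t_{j+1},\ldots,t_m$, and the following conditions hold.
\begin{itemize}
\item[(C1)] The first coincidence is synchronous.
\item[(C2)] The graph whose vertices are the $K$-coordinates of the ends, with one edge for each coincidence, is connected.
\item[(C3)] For $1\leq i\leq j$, some end $(b,t,x)$ has $\beta_i(x)\geq r_i(t_{<i})$.
\item[(C4)] For $1\leq i\leq j$ and each end $(b,t,x)$, there is an end $(b,t',x')$ such that $t'_{<i}=t_{<i}$ and
$$t'_i\in\{0,1\}\qquad\text{or}\qquad\beta_i(x')=r_i(t_{<i}).$$
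\end{itemize}
\end{defin}

A $0$-cluster of length one is just a synchronous coincidence with ends in $M^0$. Any cluster can be lengthened by repeating an entry.

Each condition in Definition~\ref{D:cluster} is built from closed conditions on the $2l$ ends by finite unions and intersections. The negation of \eqref{E:allowed} is also closed. By compactness, being $j$-admissible and having no $j$-cluster of length $l$ are open conditions on $F$ in the uniform topology.

We need one more notion. For $1\leq j\leq m$, let $\pi\colon M\to\overline M=B\times I^{m-1}\times K$ forget $t_j$.

\begin{defin}
Two points of $\overline M$ are \emph{adjacent} if they have the same coordinates in $B\times I^{m-1}$ and are the images under $\pi$ of the ends of a coincidence with both ends in $M^j$. A \emph{$j$-chain of length $a$} is a sequence of $a+1$ distinct points of $\overline M$, each adjacent to the next.
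\end{defin}

\subsection{General position}\label{S:GP}
Embed $N$ in a Euclidean space, and let $R$ be the projection onto $N$ of an open tubular neighborhood. Any $F\colon M\to N$ can be uniformly approximated by maps $R\circ g$ with $g$ polynomial. Fix a tolerance and a large degree bound $D$. The $g$ of degree at most $D$ that approximate $F$ within the tolerance form a nonempty open subset $\mathcal G$ of a finite-dimensional vector space. When the thresholds are also to be chosen, we let $\mathcal G$ consist instead of tuples $(g,r_1,\ldots,r_m)$, where the $r_i$ are polynomials of degree at most $D$ with $0<r_i<\epsilon$.

Suppose that a manifold $W$ smoothly parametrizes tuples of distinct points of $M$, and that we are given a forest with $e$ edges on these points. Impose the equations saying that $R\circ g$ agrees at the two ends of each edge. Impose also $u$ equations setting values $r_i(\alpha)$ equal to smooth functions on $W$, where $\alpha\in I^{i-1}$ varies smoothly over $W$ and the $u$ pairs $(i,\alpha)$ are always distinct.

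For large $D$, polynomials take arbitrary prescribed values at the points involved. Since $R$ is a submersion, the solutions form a submanifold of $\mathcal G\times W$ of codimension $ne+u$. Its projection to $\mathcal G$ has measure zero if
\begin{equation}\label{E:gp}
\dim W<ne+u .
\end{equation}
So, given finitely many systems satisfying \eqref{E:gp}, almost every element of $\mathcal G$ admits no solution to any of them.

\begin{lemma}\label{L:nochains}
Let $\lambda=d+m+n$, and fix $j$ and the thresholds. Every map $M\to N$ can be uniformly approximated by maps with no $j$-chain of length $\lambda$.
\end{lemma}

\begin{proof}
Such a chain comes from $\lambda$ coincidences. They form a forest, because they project to the distinct edges of a path with $\lambda+1$ distinct vertices in $K$. Their ends are specified by a point of $B\times I^{m-1}$, by $\lambda+1$ points of $K$, and by $2\lambda$ values of $t_j$. Sort these data by the open faces and simplices containing them, and by which ends are equal. We get finitely many systems with $e=\lambda$, $u=0$, and
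$$\dim W\leq d+(m-1)+(\lambda+1)(n-3)+2\lambda=n\lambda-4 .$$
Thus \eqref{E:gp} holds.
\end{proof}

The next lemma is the source of the number $\kappa$.

\begin{lemma}\label{L:noclusters}
Let $F$ be $0$-admissible and let $l\geq1$. There are thresholds and a map, arbitrarily close to $F$, that is $m$-admissible and has no $m$-cluster of length $l$.
\end{lemma}

\begin{proof}
With all thresholds equal to a constant $\epsilon$, the compact sets $M^m$ decrease to $M^0$ as $\epsilon\to0$. So $F$ is $m$-admissible for some such $\epsilon$. All maps close enough to $F$ are then $m$-admissible for all thresholds smaller than $\epsilon$. We may thus assume that every element of $\mathcal G$ is $m$-admissible.

Consider an $m$-cluster of length $l$ for an element of $\mathcal G$. Suppose that it has $c$ distinct ends, with $v$ distinct $K$-coordinates and $\theta$ distinct times. The coincidences form a graph on the $c$ ends. Choose a spanning forest, and let $e$ be its number of edges. Every component has at least two vertices, so $c\leq2e$. By (C1), two distinct ends have the same time. By (C2), the image of the forest connects the $v$ points of $K$. Hence
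\begin{equation}\label{E:counts}
\theta\leq2e-1\qquad\text{and}\qquad e\geq v-1 .
\end{equation}

The initial segments $(t_1,\ldots,t_i)$, $0\leq i\leq m$, of the times of the ends are the nodes of a rooted tree with $\theta$ leaves. Call a node other than the root \emph{free} if its last entry lies in $(0,1)$, and let $\tau$ be the number of free nodes. Let $u$ be the number of non-leaf nodes all of whose children are free. If $\alpha\in I^{i-1}$ is one of these $u$ nodes, then (C4) supplies an equation
\begin{equation}\label{E:threshold}
r_i(\alpha)=\beta_i(x_\alpha),
\end{equation}
where $x_\alpha$ is one of the $v$ points of $K$. Every other non-leaf node has a child that is not free. Summing over non-leaf nodes gives
\begin{equation}\label{E:tree}
\tau-u\leq\sum_\alpha\bigl(\#\{\text{children of }\alpha\}-1\bigr)=\theta-1\leq2e-2 .
\end{equation}

Now record the combinatorial pattern of the cluster. It consists of the open face of $B$ containing $b$; the equalities among the $K$-coordinates and the open simplices containing them; the equalities among initial segments of the times; which time coordinates are $0$ or $1$; and the choices of forest and of the $x_\alpha$. There are finitely many patterns. Write $\dim x$ for the dimension of the open simplex containing $x$. The tuples of points of $M$ with a given pattern form a manifold $W$ with
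$$\dim W\leq d+\tau+\sum_x\dim x,$$
where the sum runs over the $v$ points of $K$. On $W$, the cluster solves the equations of the forest and the $u$ equations \eqref{E:threshold}.

Each of $\sigma_1,\ldots,\sigma_m$ contains one of the $v$ points, by (C3). So does $\sigma_0$, by (C1) and admissibility. Since $n-2-\dim x>0$ for every $x$,
$$\sum_x(n-2-\dim x)\geq\sum_{i=0}^m(n-2-q_i)=\kappa+n-3 .$$
Together with \eqref{E:tree} and \eqref{E:counts}, this gives
\begin{align*}
\dim W-ne-u&\leq d-2-(n-2)e+\sum_x\dim x\\
&\leq d+n-4-\sum_x(n-2-\dim x)\\
&\leq d-\kappa-1<0 .
\end{align*}
So \eqref{E:gp} holds for every pattern that occurs, and almost every element of $\mathcal G$ has the required properties.
\end{proof}

\subsection{Reparametrizing one time coordinate}\label{S:Reparam}
The thresholds are now fixed. We will set the $j$th time coordinate to zero everywhere, except near the points that are joined by a chain to the part of $\sigma_j$ where $\beta_j\geq r_j$.

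\begin{prop}\label{P:step}
Let $1\leq j\leq m$ and $l\geq1$. Suppose that $F$ is $j$-admissible and has no $j$-cluster of length $(2\lambda+1)l$. Then $F$ is homotopic through $j$-admissible maps to a map with no $(j-1)$-cluster of length $l$.
\end{prop}

\begin{proof}
Both hypotheses are open conditions. By Lemma~\ref{L:nochains} and a small homotopy, we may assume also that $F$ has no $j$-chain of length $\lambda$. Adjacency and chains below always refer to this $F$.

\emph{The homotopy.} Let $\sim$ be the equivalence relation on $\overline M$ generated by adjacency. Adjacency is a closed relation on a compact metric space, and equivalent points are joined by a chain of length less than $\lambda$. So $\sim$ is closed, and $\overline M/{\sim}$ is compact and metrizable.

Let $A\subset\overline M$ be the closed set where $\beta_j(x)\geq r_j(t_{<j})$, and let $\widehat A$ be the union of the equivalence classes meeting $A$. The image of $A$ in the quotient is closed. Hence there is a continuous $\psi\colon\overline M\to[0,\infty)$ that is constant on classes and vanishes exactly on $\widehat A$. For real $\nu\geq0$, put $\phi_\nu=\max(0,1-\nu\psi)$, and for $z=(b,t,x)$ define
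$$h_\nu(z)=\bigl(b,(t_1,\ldots,t_{j-1},\phi_\nu(\pi z)\,t_j,t_{j+1},\ldots,t_m),x\bigr).$$
The map $h_0$ is the identity.

We claim that $h_\nu(M^j)\subset M^j$. The conditions defining $M^j$ for $i\neq j$ do not involve $t_j$. The condition for $i=j$ constrains $t_j$ only when $\beta_j(x)>r_j(t_{<j})$. In that case $\pi z\in A$, so $h_\nu(z)=z$.

Let $(z,z')$ be a synchronous coincidence of $Fh_\nu$ with ends in $M^j$. Then $(h_\nu z,h_\nu z')$ is a coincidence of $F$ with ends in $M^j$, and it shows that $\pi z$ and $\pi z'$ are adjacent. So $\phi_\nu(\pi z)=\phi_\nu(\pi z')$, and therefore
\begin{equation}\label{E:sync}
(h_\nu z,h_\nu z')\text{ is a synchronous coincidence of }F .
\end{equation}
This coincidence satisfies \eqref{E:allowed}, and hence so does $(z,z')$. Thus every $Fh_\nu$ is $j$-admissible.

\emph{Passing to the limit.} Suppose, for a contradiction, that $Fh_\nu$ has a $(j-1)$-cluster of length $l$ for every positive integer $\nu$. Its ends lie in $M^{j-1}\subset M^j$. Applying $h_\nu$ to them gives a list of $l$ coincidences of $F$ with ends in $M^j$. Along a subsequence, these lists converge to a list $C$ of coincidences of $F$ with ends in $M^j$.

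The ends of $C$ share the coordinates $b,t_{j+1},\ldots,t_m$. Condition (C1) holds by \eqref{E:sync}. Condition (C2), and conditions (C3) and (C4) for $i<j$, hold because they are closed and do not involve $t_j$. In addition,
\begin{equation}\label{E:active}
\text{every end $z$ of $C$ has $t_j=0$ or $\pi z\in\widehat A$.}
\end{equation}
Indeed, if $\psi(\pi z)>0$, then $\phi_\nu$ vanishes on a fixed neighborhood of $\pi z$ for all large $\nu$.

\emph{Completing $C$ to a $j$-cluster.} For each end $z$ of $C$ with $t_j>0$, use \eqref{E:active} to choose a chain of length less than $\lambda$ from $\pi z$ to a point of $A$. Append to $C$ one coincidence realizing each adjacency in the chain. The resulting list $C^+$ has length at most $(2\lambda+1)l$.

The ends appended for $z$ agree with $z$ in $b$ and in all time coordinates except $t_j$. Some end $z^*=(b,t^*,x^*)$ lies over the last point of the chain; if the chain has length zero, take $z^*=z$. Since $\pi z^*\in A$ and $z^*\in M^j$, we have
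\begin{equation}\label{E:anchor}
\beta_j(x^*)\geq r_j(t^*_{<j}),\qquad\text{with equality unless }t^*_j=1 .
\end{equation}

We check that $C^+$ is a $j$-cluster. Condition (C1) is unchanged, and (C2) holds because each chain starts at a vertex already present. Every end of $C^+$ has the same $t_{<j}$ as some end $z$ of $C$. So (C3) and (C4) continue to hold for $i<j$. For $i=j$, the end required by (C4) is $z$ itself if $z$ has $t_j=0$, and otherwise it is $z^*$, by \eqref{E:anchor}. Finally, the first coincidence of $C$ is synchronous, so its ends have $t_j>0$ by \eqref{E:allowed}. Thus at least one $z^*$ was chosen, and \eqref{E:anchor} gives (C3) for $i=j$.

This contradicts the hypothesis on $F$. So some $Fh_\nu$ has no $(j-1)$-cluster of length $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:disjunction}]
Let $F$ be $0$-admissible. By Lemma~\ref{L:noclusters}, after choosing thresholds and making a small homotopy, $F$ is $m$-admissible and has no $m$-cluster of length $(2\lambda+1)^m$. Since $j$-admissible maps are $(j-1)$-admissible, we may apply Proposition~\ref{P:step} with $l=(2\lambda+1)^{j-1}$ for $j=m,m-1,\ldots,1$ in turn. The result has no $0$-cluster of length one, so it maps $B$ into $\Y'$. All the homotopies were through $0$-admissible maps. Hence $(\Y,\Y')$ is $\kappa$-connected.
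\end{proof}

\section{Convergence of the Taylor tower}\label{S:Convergence}

Throughout this section $p\leq n-3$. We first obtain convergence in one variable, and then improve the rate by examining link maps of finite sets.

\subsection{The single variable tower}
Up to homotopy, a handle of index $q$ is a $q$-cell, and a compact codimension zero submanifold of $P$ is a finite complex of dimension at most $p$. So Theorem~\ref{T:disjunction} shows that $\LL$ is analytic, and Theorem~\ref{T:GW} applies.

\begin{thm}\label{T:single}
For $s\geq1$, the map $\Link(P)\to T_s\Link(P)$ is $(s(n-p-2)+1-p)$-connected.\qed
\end{thm}

\begin{rem}\label{R:boundary}
Suppose that $N$ has boundary and that all maps are required to extend a given link map $K_\partial\to\partial N$ on a subcomplex $K_\partial\subset K_\emptyset$. Then Theorem~\ref{T:disjunction} still holds. The maps $h_\nu$ preserve the $K$-coordinate, so only the perturbations in Section~\ref{S:GP} need attention. First push $F$ slightly along a collar, so that only points over $K_\partial$ map to $\partial N$. Then no coincidence has an end over $K_\partial$. By compactness the same is true over a neighborhood of $K_\partial$, for all maps near $F$. So it suffices to replace $F$ by $R\circ g$ outside this neighborhood, using a cutoff function.

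The relative form of Theorem~\ref{T:GW} (see \cite[Section 5]{GW}) now gives Theorem~\ref{T:single} for compact $P$ with a fixed link map $\partial P\to\partial N$. In particular, the tower for homotopy string links in $I^n$ studied in \cite{MV:Links} converges for $n\geq4$.
\end{rem}

\subsection{Link maps of finite sets}
For a type $\vec a$, let $\kappa(\vec a)\leq\infty$ be the supremum of the $c$ for which the cubes of $\LL$ of type $\vec a$ are $c$-cartesian. These cubes are equivalent to $S\mapsto\Link(S)$, where $S$ ranges over the subsets of a finite set with $a_i$ points of color $i$.

\begin{lemma}\label{L:points}\
\begin{enumerate}
\item If $|\vec a|\geq2$, then $\kappa(\vec a)\geq3-n+|\vec a|(n-2)$.
\item If $a_i\geq2$ and $|\vec a|-a_i\leq1$ for some $i$, then $\kappa(\vec a)=\infty$.
\item For two colors, $\kappa(2,2)\geq3n-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{T:disjunction} for $0$-cells. In (2), forgetting a point of color $i$ is a fiber bundle whose fiber is $N$ or $N$ minus a point. Each square in which two given points of color $i$ are forgotten is a pullback of such bundles, so the cube is cartesian.

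For (3), let $E$ be the set of four pairs of points with different colors, viewed as the edges of a $4$-cycle. For $h\in E$ let $\Delta_h\subset N^4$ be the corresponding diagonal, and for $H\subset E$ put $X(H)=N^4-\bigcup_{h\in H}\Delta_h$. The intersection of $r$ of the diagonals is a closed submanifold of codimension $n\min(r,3)$. So every $r$-dimensional face of the cube of open sets $H\mapsto X(H)$ is $(n\min(r,3)-1)$-cocartesian. Since $3n-1\leq4n-4$, Theorem~\ref{T:BM} shows that this cube is $(3n-4)$-cartesian.

Let $Y(H)$ be the homotopy fiber product over $N^4$ of the $X(\{h\})$, $h\in H$. If $H\neq E$, then $X(H)\to Y(H)$ is an equivalence. To see this by induction, choose an edge $h$ at a leaf of the forest $H$. Both $X(H)\to X(H-\{h\})$ and $X(\{h\})\to N^4$ are pulled back from the map $N\times N-\Delta\to N\times N$ of bundles over $N$, where the base records the other vertex of $h$. So they form a cartesian square. As $H\mapsto Y(H)$ is cartesian, it follows that $X(E)\to Y(E)$ is $(3n-4)$-connected.

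For a set $S$ of vertices, let $E_S$ be the set of edges with both ends in $S$. The cube $S\mapsto Y(E_S)$ is a homotopy fiber product over $N^4$ of cubes that are each constant in some direction, so it is cartesian. It agrees with $S\mapsto X(E_S)$ on proper subsets $S$. The latter cube is therefore $(3n-4)$-cartesian, and Lemma~\ref{L:subspaces} finishes the proof.
\end{proof}

\subsection{The multivariable tower}
The following comparison turns estimates for finite sets into estimates for $P$.

\begin{prop}\label{P:compare}
Let $\mathcal D$ be a downward closed set of types containing $\vec0$. Let $\LL\to G$ be a map of good functors such that
\begin{enumerate}
\item it is an equivalence on open sets whose type is in $\mathcal D$;
\item the cubes of $G$ of all other types are cartesian;
\item the connectivity of $G(P)\to T_sG(P)$ tends to infinity with $s$.
\end{enumerate}
If $c\leq\kappa(\vec a)-\sum_ia_ip_i$ for all $\vec a\notin\mathcal D$, then $\LL(P)\to G(P)$ is $c$-connected.
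\end{prop}

\begin{proof}
Choose any point of $G(P)$, and let $\Phi(U)$ be the homotopy fiber of $\LL(U)\to G(U)$ over its restriction. This is a good functor. Its cubes of type in $\mathcal D$ consist of contractible spaces, by (1). Its cubes of type $\vec a\notin\mathcal D$ are $\kappa(\vec a)$-cartesian, by (2).

Configurations of type $\vec a$ form a manifold of dimension $\sum_ia_ip_i$. So Theorem~\ref{T:layers} and obstruction theory show that every map $T_s\Phi(P)\to T_{s-1}\Phi(P)$ is $c$-connected. Since $T_0\Phi(P)$ is contractible, every $T_s\Phi(P)$ is $(c-1)$-connected.

The construction $T_s$ commutes with homotopy fibers. By (3) and Theorem~\ref{T:single}, the connectivity of $\Phi(P)\to T_s\Phi(P)$ tends to infinity. Hence $\Phi(P)$ is $(c-1)$-connected.
\end{proof}

We will use Lemma~\ref{L:points}(1) in the form
\begin{equation}\label{E:weights}
\kappa(\vec a)-\sum_ia_ip_i\geq3-n+\sum_ia_iw_i,\qquad\text{where each }w_i\geq1 .
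\end{equation}

\begin{proof}[Proof of the estimate in Theorem~\ref{T:main}]
By Section~\ref{S:Calculus}, Proposition~\ref{P:compare} applies to $G=T_{\vec\jmath}\LL$ and $\mathcal D=\{\vec a\leq\vec\jmath\}$. If $\vec a\notin\mathcal D$, then $a_i\geq j_i+1\geq2$ for some $i$. By Lemma~\ref{L:points}(2), we may assume that the other entries of $\vec a$ add up to at least $2$. The right side of \eqref{E:weights} is then at least $3-n+(j_i+1)w_i+2\min_{l\neq i}w_l$. This proves the estimate. It tends to infinity along the cofinal sequence $\vec\jmath=(s,\ldots,s)$, so the tower converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:two}]
The homotopy pullback of the square is $T_{(1,1)}\Link(P_1,P_2;N)$, by \cite[Section 6.4]{M:Derivatives}. In the preceding proof with $\vec\jmath=(1,1)$, only types $\vec a\geq(2,2)$ matter. For these,
$$\kappa(\vec a)-a_1p_1-a_2p_2\geq4-n+2w_1+2w_2=3n-2p_1-2p_2-4 .$$
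This follows from Lemma~\ref{L:points}(3) if $\vec a=(2,2)$, and from \eqref{E:weights} otherwise. For $N=\R^n$ the bottom row of the square consists of contractible spaces, and $N\times N-\Delta\simeq S^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:brunnian}]
Put $U_S=U\cap P_S$, and let $G(U)$ be the homotopy pullback of
$$T_{\vec1}\LL(U)\longrightarrow\holim_{S\subsetneq\underline k}T_{\vec1}\LL(U_S)\longleftarrow\holim_{S\subsetneq\underline k}\LL(U_S).$$
Let $\mathcal D$ consist of $\vec1$ and the types with a zero entry. We verify the hypotheses of Proposition~\ref{P:compare}.

If $U$ has type $\vec1$, then $\LL$ and $T_{\vec1}\LL$ agree on all the $U_S$. If $U$ misses a color, then the cubes $S\mapsto\LL(U_S)$ and $S\mapsto T_{\vec1}\LL(U_S)$ are both cartesian. This gives (1). Any other type involves all colors and has an entry at least $2$. The cube of $T_{\vec1}\LL$ of such a type is cartesian, and the cube of a functor of $U_S$, $S\neq\underline k$, is constant in some direction. This gives (2). Finally, $G$ is a finite homotopy limit of polynomial functors and of the analytic functors $U\mapsto\LL(U_S)$, which gives (3).

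By \eqref{E:weights}, the map $\LL(P)\to G(P)$ has connectivity at least
$$3-n+\sum_iw_i+\min_iw_i=1-p+\sum_iw_i .$$
Take homotopy fibers over the basepoint of $\holim_{S\subsetneq\underline k}\LL(P_S)$. The source becomes $\Br(P_1,\ldots,P_k;N)$. The target becomes $L_{\vec1}\LL(P)$, because $T_{\vec1}\LL(P_S)=T_{\vec\delta}\LL(P)$ for the indicator vector $\vec\delta$ of $S$.
\end{proof}

\section{Finiteness, and divergence in codimension two}\label{S:Two}

Convergence forces the higher homotopy groups of $\Link(P)$ to be finitely generated when $N=\R^n$. We show that they need not be in codimension two. Infinite generation in that codimension is familiar from Kirk's work on link homotopy classes \cite{Kirk}.

Say that a space has \emph{property (FG)} if its groups $\pi_i$, $i\geq2$, are finitely generated at every basepoint. By the long exact sequence, this property passes to finite homotopy limits, and from the base and fibers of a fibration to its total space.

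\begin{lemma}\label{L:fg}
Let $N$ be the interior of a compact simply connected manifold of dimension $n\geq3$. For closed $P_i$ of any dimensions, $T_s\Link(P)$ has property (FG). If $p\leq n-3$, so does $\Link(P)$.
\end{lemma}

\begin{proof}
For a finite colored set $S$, the space $\Link(S)$ is the complement in $N^S$ of some diagonals of codimension $n$. It is simply connected and has the homotopy type of a finite complex, so it has property (FG) by Serre's theorem. Hence the total fibers in Theorem~\ref{T:layers} have property (FG). So do the section spaces, by induction on cells, since each is equivalent to a space of sections over a finite CW pair. Induction on $s$ proves the first claim, and Theorem~\ref{T:single} gives the second.
\end{proof}

\begin{prop}\label{P:notfg}
For $n\geq3$, the space $X=\Link(S^0,S^{n-2};\R^n)$ is connected and does not have property (FG).
\end{prop}

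\begin{proof}
The space $X$ is open in a separable Banach space. Let $X_0\subset X$ be the subset where the two points of $S^0$ have the same image, and let $X_1=X-X_0$. Then $X_0$ is the intersection of $X$ with a closed linear subspace of codimension $n$. It is equivalent to $\Map(S^{n-2},S^{n-1})$, so it is connected with fundamental group $\Z$.

The space $X_1$ is a bundle over the configuration space of two points in $\R^n$, which is equivalent to $S^{n-1}$. Its fiber is equivalent to $\Map(S^{n-2},S^{n-1}\vee S^{n-1})$. Sending $S^{n-2}$ to the midpoint of the two points defines a section. So $X_1$ is connected, has fundamental group $\Z^2$, and has property (FG). Since $n\geq3$, general position shows that $X$ is connected and $\pi_1X\cong\pi_1X_1$.

Let $\widetilde X$ be the universal cover of $X$, and let $\widetilde X_0$ and $\widetilde X_1$ be the preimages of $X_0$ and $X_1$. The image of $\Z$ in $\Z^2$ has infinite index, so $\widetilde X_0$ has infinitely many components. The Thom isomorphism gives an exact sequence
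$$H_n(\widetilde X)\longrightarrow H_0(\widetilde X_0)\longrightarrow H_{n-1}(\widetilde X_1).$$
The last group is finitely generated by Serre's theorem, because $\widetilde X_1$ is simply connected with property (FG). So $H_n(\widetilde X)$ is not finitely generated. By Serre's theorem again, $X$ does not have property (FG).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
Let $X$ be as in Proposition~\ref{P:notfg}, and write $T_s$ for the stages of its tower. Suppose that $X\to\holim_sT_s$ is an equivalence. For $i\geq2$ there is then an exact sequence
$$0\longrightarrow{\lim_s}^1\pi_{i+1}T_s\longrightarrow\pi_iX\longrightarrow\lim_s\pi_iT_s\longrightarrow0 .$$
The middle group is countable, since $X$ is open in a separable Banach space. The $\lim^1$ of a tower of countable abelian groups is zero or uncountable \cite{Gray}, so by Lemma~\ref{L:fg} it vanishes here.

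Thus $\pi_iX=\lim_s\pi_iT_s$ is a countable group that is completely metrizable in the inverse limit topology. By Baire's theorem it is discrete, which means that it injects into some $\pi_iT_s$. By Lemma~\ref{L:fg} it is finitely generated. This holds for all $i\geq2$, contradicting Proposition~\ref{P:notfg}.
\end{proof}

\end{document}
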